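\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newenvironment{pf}[1][]{\par\noindent{\sc Proof}#1.\quad}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tm}{T_{\max}}
\newcommand{\ts}{t_\star}
\newcommand{\vp}{\varphi}
\begin{document}
\title{A monotonicity formula for a chemotaxis-consumption system\\
with local sensing: smooth solutions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note concerns the no-flux problem for
\[
  \left\{\begin{array}{l}
  u_t=\Delta\big(u\phi(v)\big),\\[1mm]
  v_t=\Delta v-uv
  \end{array}\right.
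\]
in a smooth bounded domain $\Om\subset\R^n$, with positive $\phi\in C^3([0,\infty))$ and nonnegative
Lipschitz data. Li and Winkler obtained global classical solutions for $n\le2$, global weak solutions
for $n\ge3$, eventual smoothness for $n=3$, and uniform convergence to $(\frac1{|\Om|}\io u_0,0)$
for $n\le3$.

We prove all of these statements by one short argument, which gives more: for every $n\ge1$ the solution
is global and classical, and it converges exponentially. The main step is that a certain average of $u$
against backward heat kernels is nonincreasing in time.\\[5pt]
{\bf Key words:} chemotaxis; local sensing; monotonicity formula; boundedness; stabilization\\
{\bf MSC 2020:} 35B65 (primary); 35B40, 35K08, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}

Cells whose random motility depends on the concentration $v$ of a chemical at their own position are
described by the equation $u_t=\Delta(u\phi(v))$ for their density (\cite{KS}, \cite{Fu}). Its right-hand
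side is a full Laplacian. When the cells produce the chemical, this fact underlies both the duality
estimates of \cite{TW17} and the comparison method of \cite{FJ} and \cite{JLZ}. When they consume it,
one is led to
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\Delta\big(u\phi(v)\big), & x\in\Om,\ t>0,\\[1mm]
  v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
  \pa_\nu\big(u\phi(v)\big)=\pa_\nu v=0, & x\in\pa\Om,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om.
  \end{array}\right.
\end{equation}
For positive $\phi$, Li and Winkler \cite{LW1} constructed global very weak solutions of \eqref{0} and
showed that they stabilize in a weak topology if $n\le3$. Lauren\c{c}ot \cite{Lau} later used a Lyapunov
functional to prove convergence of weak solutions in all dimensions. Regularity was addressed in \cite{LW2},
under the hypotheses
\begin{equation}\label{hyp}
  0<\phi\in C^3([0,\infty)),\qquad
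  0\le u_0,v_0\in W^{1,\infty}(\Om),\qquad u_0\not\equiv0 .
\end{equation}
Theorem 1.1 of that paper gives a global classical solution for $n\le2$, which converges uniformly to
$(\frac1{|\Om|}\io u_0,0)$. Its Theorem 1.2 gives a global weak solution for $n\ge3$, which for $n=3$ is
smooth after some time and has the same limit. The proof passes through regularized problems and a duality
estimate, continues with three separate testing procedures for $n\le2$, $n\ge3$ and $n=3$, and ends with
Moser iteration, H\"older and Schauder estimates, and compactness. It also needs the stabilization theorem
of \cite{LW1}.

Large smooth solutions have recently been found for some neighboring problems. These are the triangular
Shigesada-Kawasaki-Teramoto system for $n\le4$ (\cite{BDD}), its full two-species version for all $n$
(\cite{BGZ}), and the consumption system with first equation $u_t=\Delta u-\na\cdot(u\na v)$ for all $n$
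(\cite{SWY}). The first two have affine motilities and quadratic damping, and none of these existence
theorems covers \eqref{0}.

{\bf Main results.}\quad
We show that \eqref{0} can be treated without approximation and without distinguishing dimensions.

\begin{theo}\label{theo1}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and assume \eqref{hyp}.
Then \eqref{0} has a global classical solution with nonnegative components
\[
  u,v\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),
\]
and there are $\lambda>0$ and $C>0$ such that
\begin{equation}\label{conv}
  \Big\|u(\cdot,t)-\frac1{|\Om|}\io u_0\Big\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{L^\infty(\Om)}
  \le Ce^{-\lambda t}\qquad\mbox{for all } t\ge0.
\end{equation}
\end{theo}

The weak solution concept of \cite{LW2} also requires integrability of derivatives down to $t=0$.

\begin{theo}\label{theo2}
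The solution from Theorem \ref{theo1} satisfies
\begin{equation}\label{reg}
  u\in L^2_{loc}([0,\infty);W^{1,2}(\Om))\qquad\mbox{and}\qquad v\in L^2_{loc}([0,\infty);W^{2,2}(\Om)),
\end{equation}
and for each $\vp\in C_0^\infty(\bom\times[0,\infty))$,
\begin{equation}\label{weak}
\begin{split}
  \int_0^\infty\!\!\io u\vp_t+\io u_0\vp(\cdot,0)&=\int_0^\infty\!\!\io\na\big(u\phi(v)\big)\cdot\na\vp,\\
  \int_0^\infty\!\!\io v\vp_t+\io v_0\vp(\cdot,0)&=\int_0^\infty\!\!\io\big(\na v\cdot\na\vp+uv\vp\big).
\end{split}
\end{equation}
\end{theo}

Since \eqref{conv} includes boundedness and $L^2\subset L^{4/3}$ on bounded sets, these two statements
contain Theorems 1.1 and 1.2 of \cite{LW2} in full. We have not found the case $n\ge3$ of
Theorem \ref{theo1} in the literature.

{\bf Main ideas.}\quad
Let $0<a\le\phi(v)\le b-1$. A single differentiation shows that for small $\theta>0$,
\[
  t\mapsto (T-t)^{-\theta}\int_{a(T-t)}^{b(T-t)}e^{s\Delta}u(\cdot,t)\,ds
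\]
is nonincreasing at each point of $\bom$ (Lemma \ref{mono}). Hence $e^{s\Delta}u\le Cs^{\theta-1}$, with an
exponent that is integrable at $s=0$ whatever the dimension (Lemma \ref{morrey}). Duhamel's formula then
bounds $v$ in a H\"older space (Lemma \ref{holder}). This allows us to compare $u$ with a solution of the
heat equation by freezing $\phi(v)$ at one point (Lemma \ref{freeze}). On short time intervals the
comparison gives boundedness, and on long ones it gives convergence. The only results we import are the usual
local existence theorem and basic linear theory. The three kernel estimates that we need are classical, and
are reproved in the Appendix.

The closest precedent known to us is the work of Bouton, Desvillettes and Dietert \cite{BDD}, which builds on
\cite{CGV} and \cite{FMT}. For $u_t=\Delta(Du)$ with rough $D=D(x,t)$ they show that $w=\int_0^tDu$ is
H\"older continuous, an estimate of Krylov-Safonov type (\cite{KrS}). They do so by comparing $w$ with
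solutions of heat equations and iterating a local decay of oscillation. As $\Delta w=u-u_0$,
Lemma \ref{morrey} carries information of the same kind, and the idea of exploiting $u\ge0$ through constant
diffusivities comes from these works. Our contribution is the monotone quantity, which removes the
localization and the iteration, and its application to \eqref{0}. Backward heat kernels are a familiar source
of monotonicity formulae (see \cite{Str}), and the freezing of coefficients goes back to Korn and Levi.

\section{Preliminaries}

We assume the hypotheses of Theorem \ref{theo1} throughout. Constants may depend on $\Om$, $\phi$, $u_0$ and
$v_0$. We write $u(t)=u(\cdot,t)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Om)}$ and
$[f]_\gamma=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\gamma$.

Once $\phi$ is extended to a positive $C^3$ function on $\R$, the diffusion matrix of \eqref{0} is upper
triangular with positive diagonal. Amann's theory \cite[Theorems 14.4, 14.6 and 15.5]{Am}, the maximum
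principle and an integration of the first equation therefore give the following standard statement
(cf.~\cite[Theorem 2.1]{JLZ}).

\begin{lem}\label{loc}
There are $\tm\in(0,\infty]$ and nonnegative functions
\[
  u,v\in C^0([0,\tm);W^{1,2n}(\Om))\cap C^{2,1}(\bom\times(0,\tm))
\]
which solve \eqref{0} classically, and $\tm=\infty$ if $u$ is bounded in $\Om\times(0,\tm)$. Moreover,
\begin{equation}\label{mass}
  \io u(t)=m:=\io u_0\qquad\mbox{and}\qquad\|v(t)\|_\infty\le\|v_0\|_\infty
  \qquad\mbox{for all } t\in[0,\tm).
\end{equation}
\end{lem}

Taking extrema over $[0,\|v_0\|_\infty]$, we set $a:=\min\phi$, $b:=1+\max\phi$ and $\ell:=\max|\phi'|$,
so that
\begin{equation}\label{ab}
  0<a\le\phi(v)\le b-1\qquad\mbox{in }\bom\times[0,\tm).
\end{equation}
We also fix $\ts:=\min\{1,\frac12\tm\}$. By Morrey's embedding,
\begin{equation}\label{early}
  u(t)\mbox{ and }v(t)\mbox{ are bounded in }C^{1/2}(\bom)\mbox{ uniformly for }t\in[0,\ts].
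\end{equation}

Let $G$ be the Neumann heat kernel of $\Om$, so that $(e^{s\Delta}f)(x)=\io G(s,x,y)f(y)\,dy$. It is smooth
and positive on $(0,\infty)\times\bom\times\bom$ and symmetric in $(x,y)$, it satisfies $\io G\,dy=1$, and
$e^{s\Delta}f\to f$ uniformly as $s\searrow0$ for $f\in C^0(\bom)$. Its eigenfunction expansion yields
$\mu>0$ and $C>0$ with
\begin{equation}\label{large}
  \Big|G-\frac1{|\Om|}\Big|+|\na_yG|+|G_s|\le Ce^{-\mu s}\qquad\mbox{for all } s\ge1.
\end{equation}
In particular, $\Gamma(\sigma):=\sup\{G(s,x,y)\,|\,s\ge\sigma,\ x,y\in\bom\}$ is finite for each $\sigma>0$,
and by \eqref{mass},
\begin{equation}\label{Gamma}
  e^{s\Delta}u(t)\le m\Gamma(\sigma)\qquad\mbox{for all } s\ge\sigma\mbox{ and }t\in[0,\tm).
\end{equation}
Green's formula turns the first equation of \eqref{0} into
\begin{equation}\label{key}
  \pa_t\,e^{s\Delta}u=\pa_s\,e^{s\Delta}\big(u\phi(v)\big)
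  \qquad\mbox{in $\bom$ for all } s>0\mbox{ and }t\in(0,\tm).
\end{equation}

Three quantitative properties of $G$ will be used. The first is the Harnack inequality of Li and Yau
\cite{LY}, extended to nonconvex boundaries by Wang \cite{Wa}. The other two follow from the usual gradient
and Gaussian bounds (\cite[Lemma 1.3]{Win}, \cite[Chapter 6]{Ou}). A joint proof is given in the Appendix.

\begin{lem}\label{heat}
There is $K=K(\Om)>0$ such that for all $\sigma\ge s>0$, $x,y\in\bom$, $\gamma\in(0,1)$ and $f\in C^0(\bom)$,
\begin{align}
  G(s,x,y)&\le(\sigma/s)^K\,G(\sigma,x,y),\label{H1}\\
  [e^{s\Delta}f]_\gamma&\le Ks^{-\frac\gamma2}\|f\|_\infty,\label{H2}\\
  \io|G_s(s,x,z)|\,|x-z|^\gamma\,dz&\le Ks^{\frac\gamma2-1}.\label{H3}
\end{align}
\end{lem}

\section{Global existence and boundedness}

\subsection{A monotonicity formula}

Let $\Lambda:=(b/a)^K$ and $\theta:=\frac1{2b\Lambda}\in(0,\frac12)$. For nonnegative $f\in C^0(\bom)$,
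\eqref{H1} says that
\begin{equation}\label{har}
  \Lambda^{-1}e^{a\tau\Delta}f\le e^{s\Delta}f\le\Lambda e^{b\tau\Delta}f
  \qquad\mbox{for all }\tau>0\mbox{ and }s\in[a\tau,b\tau].
\end{equation}
The next lemma is the main step. It uses nothing about $v$ except \eqref{ab}.

\begin{lem}\label{mono}
For all $x\in\bom$ and $T>0$, the function
\[
  F(t):=(T-t)^{-\theta}\int_{a(T-t)}^{b(T-t)}\big(e^{s\Delta}u(t)\big)(x)\,ds,
  \qquad 0\le t<\min\{T,\tm\},
\]
is nonincreasing.
\end{lem}
\begin{pf}
$F$ is continuous, and it is differentiable for $t>0$. Write $\tau=T-t$. By \eqref{key}, the $t$-derivative
of the integrand can be integrated exactly in $s$. Adding the terms from the two endpoints and from the
prefactor, we find that at $(x,t)$,
\[
  \tau^\theta F'(t)
  =-e^{b\tau\Delta}\big((b-\phi(v))u\big)-e^{a\tau\Delta}\big((\phi(v)-a)u\big)
  +\frac\theta\tau\int_{a\tau}^{b\tau}e^{s\Delta}u\,ds.
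\]
By \eqref{ab}, the first term is at most $-e^{b\tau\Delta}u$ and the second is nonpositive. By \eqref{har},
the third is at most $\theta b\Lambda\,e^{b\tau\Delta}u=\frac12e^{b\tau\Delta}u$. Thus $F'\le0$.
\end{pf}

Going backward in time, $F$ links small values of $s$ to values of order one, which the mass controls.

\begin{lem}\label{morrey}
There is $C>0$ such that
\[
  \|e^{s\Delta}u(t)\|_\infty\le Cs^{\theta-1}\qquad\mbox{for all } s\in(0,1]\mbox{ and }t\in[0,\tm).
\]
\end{lem}
\begin{pf}
For $t\le\ts$ this follows from \eqref{early}. For $t>\ts$ and $x\in\bom$, take $T:=t+\frac sa$ in
Lemma \ref{mono}. We use \eqref{har} and $b-a\ge1$ at time $t$. At time $t-\ts$ we use \eqref{Gamma}, noting
that $\ts\le T-(t-\ts)\le1+\frac1a$. This gives
\[
  \Lambda^{-1}\Big(\frac sa\Big)^{1-\theta}\big(e^{s\Delta}u(t)\big)(x)
  \le F(t)\le F(t-\ts)\le b\Big(1+\frac1a\Big)^{1-\theta}m\Gamma(a\ts),
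\]
which is the claim.
\end{pf}

Half of the gain $s^\theta$ can be spent on regularity of the signal.

\begin{lem}\label{holder}
There is $C>0$ such that $[v(t)]_\theta\le C$ for all $t\in[0,\tm)$.
\end{lem}
\begin{pf}
By \eqref{early} we may assume that $t>\ts$. Duhamel's formula reads
\[
  v(t)=e^{\ts\Delta}v(t-\ts)-\int_0^{\ts}e^{\frac s2\Delta}\Big\{e^{\frac s2\Delta}(uv)(t-s)\Big\}\,ds.
\]
Let $c_1$ be the constant from Lemma \ref{morrey}. By \eqref{mass}, the function in braces lies between $0$
and $c_1\|v_0\|_\infty(\frac s2)^{\theta-1}$. Hence \eqref{H2} yields
\[
  [v(t)]_\theta\le K\|v_0\|_\infty\Big\{\ts^{-\frac\theta2}+c_1\int_0^1\Big(\frac s2\Big)^{\frac\theta2-1}ds\Big\},
\]
and the integral is finite because $\theta>0$.
\end{pf}

\subsection{Freezing the motility}

The following estimate measures how far $u$ is from solving the heat equation. It will be used twice.

\begin{lem}\label{freeze}
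For each $\gamma\in(0,\theta]$ there is $C(\gamma)>0$ with the following property. If $x\in\bom$ and
$0\le t_0<t<\tm$, then for some $\sigma\ge a(t-t_0)$,
\[
  \big|u(x,t)-\big(e^{\sigma\Delta}u(t_0)\big)(x)\big|
  \le C(\gamma)\,(t-t_0)^{\frac\gamma2}\sup_{r\in[t_0,t]}\|u(r)\|_\infty[v(r)]_\gamma .
\]
\end{lem}
\begin{pf}
For $r\in[t_0,t]$ let
\[
  s(r):=\int_r^t\phi\big(v(x,\xi)\big)\,d\xi\ge a(t-r)
  \qquad\mbox{and}\qquad g(r):=\big(e^{s(r)\Delta}u(r)\big)(x).
\]
Then $g$ is continuous on $[t_0,t]$ with $g(t)=u(x,t)$. For $r\in(t_0,t)$, \eqref{key} and the chain rule give
\[
  g'(r)=\io G_s(s(r),x,y)\Big\{\phi\big(v(y,r)\big)-\phi\big(v(x,r)\big)\Big\}u(y,r)\,dy.
\]
The expression in braces is bounded in modulus by $\ell[v(r)]_\gamma|x-y|^\gamma$. So by \eqref{H3},
\[
  |g'(r)|\le K\ell\,\big(a(t-r)\big)^{\frac\gamma2-1}\|u(r)\|_\infty[v(r)]_\gamma .
\]
Integrating over $(t_0,t)$ proves the claim with $\sigma:=s(t_0)$.
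\end{pf}

On a short interval the error term can be absorbed.

\begin{lem}\label{bdd}
We have $\tm=\infty$, and $u$ is bounded in $\Om\times(0,\infty)$.
\end{lem}
\begin{pf}
For $T\in[\ts,\tm)$ let $M(T):=\max_{\bom\times[0,T]}u$. We apply Lemma \ref{freeze} with $\gamma=\theta$ and
$t_0=t-\delta$, where $\delta\in(0,\ts]$. By Lemma \ref{holder} and \eqref{Gamma} there is $c_1>0$,
independent of $T$ and $\delta$, such that
\[
  u(x,t)\le m\Gamma(a\delta)+c_1\delta^{\frac\theta2}M(T)
  \qquad\mbox{for all } x\in\bom\mbox{ and }t\in[\ts,T].
\]
Fixing $\delta$ with $c_1\delta^{\theta/2}\le\frac12$, we obtain $M(T)\le\max\{M(\ts),2m\Gamma(a\delta)\}$ for
all such $T$. Lemma \ref{loc} now shows that $\tm=\infty$.
\end{pf}

\section{Large time behavior. Proofs of Theorems \ref{theo1} and \ref{theo2}}

A bounded population of positive mass consumes the signal at an exponential rate.

\begin{lem}\label{decay}
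There are $\beta>0$ and $C>0$ such that $\|v(t)\|_\infty\le Ce^{-\beta t}$ for all $t\ge0$.
\end{lem}
\begin{pf}
With $\bar v:=\frac1{|\Om|}\io v$ we have
\[
  m\bar v^2=\io u\bar v^2\le2\io uv^2+2\|u\|_\infty\io(v-\bar v)^2 .
\]
Since $m>0$, Lemma \ref{bdd} and the Poincar\'e inequality provide $c_1>0$ such that for all $t>0$,
\[
  \io v^2=|\Om|\bar v^2+\io(v-\bar v)^2\le c_1\Big\{\io|\na v|^2+\io uv^2\Big\}
  =-\frac{c_1}2\,\frac d{dt}\io v^2 .
\]
Thus $\|v(t)\|_2\le\|v_0\|_2\,e^{-t/c_1}$. For $t\ge1$, comparison gives
$0\le v(t)\le e^{\Delta}v(t-1)\le\Gamma(1)|\Om|^{1/2}\|v(t-1)\|_2$, and for $t\le1$ we use \eqref{mass}.
\end{pf}

It remains to apply Lemma \ref{freeze} on long intervals.

\begin{pf}[ of Theorem \ref{theo1}]
Lemmata \ref{loc}, \ref{bdd} and \ref{decay} give everything except the convergence of $u$. As $v\ge0$,
Lemmata \ref{holder} and \ref{decay} provide $c_1>0$ such that
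\[
  [v(r)]_{\theta/2}\le\big(\|v(r)\|_\infty[v(r)]_\theta\big)^{1/2}\le c_1e^{-\beta r/2}
  \qquad\mbox{for all } r\ge0 .
\]
Let $x\in\bom$ and $t\ge\frac2a$. Take $\gamma=\frac\theta2$ and $t_0=\frac t2$ in Lemma \ref{freeze}, so that
$\sigma\ge\frac{at}2\ge1$. By Lemma \ref{bdd}, \eqref{large} and \eqref{mass},
\begin{align*}
  \Big|u(x,t)-\frac m{|\Om|}\Big|
  &\le\big|u(x,t)-\big(e^{\sigma\Delta}u(t_0)\big)(x)\big|+\io\Big|G(\sigma,x,y)-\frac1{|\Om|}\Big|\,u(y,t_0)\,dy\\
  &\le c_2t^{\theta/4}e^{-\beta t/4}+c_2e^{-\mu at/2},
\end{align*}
with $c_2$ independent of $x$ and $t$. Since $u$ is bounded, \eqref{conv} follows for any positive
$\lambda<\min\{\frac\beta4,\frac{\mu a}2\}$.
\end{pf}

\begin{pf}[ of Theorem \ref{theo2}]
Test the second equation of \eqref{0} by $-\Delta v$ and the first by $u$. With Young's inequality this gives,
for $t>0$,
\[
  \frac d{dt}\io|\na v|^2+\io|\Delta v|^2\le\io u^2v^2
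  \qquad\mbox{and}\qquad
  \frac d{dt}\io u^2+a\io|\na u|^2\le\frac{\ell^2}a\io u^2|\na v|^2 .
\]
Both $u$ and $v$ are bounded and belong to $C^0([0,\infty);W^{1,2}(\Om))$. So integration in time and elliptic
regularity yield \eqref{reg}. For \eqref{weak}, multiply the equations by $\vp$, integrate by parts over
$\Om\times(t_0,\infty)$, and let $t_0\searrow0$.
\end{pf}

\section{Appendix}

For completeness we derive Lemma \ref{heat} from the maximum principle. Nothing in this section is new. We
begin with the Li-Yau inequality \cite{LY}, using a weight to handle the boundary as in \cite{Wa}.

\begin{lem}\label{liyau}
There are $\eta>0$ and $N>0$, depending only on $\Om$, such that
\begin{equation}\label{LY}
  \eta\,\frac{|\na_yG|^2}G\le G_s+\frac Ns\,G\qquad\mbox{on }(0,\infty)\times\bom\times\bom .
\end{equation}
\end{lem}
\begin{pf}
For $s\ge1$, $G$ has a positive lower bound and \eqref{LY} follows from \eqref{large}. It is therefore enough
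to treat $s\le1$.

There is $\kappa=\kappa(\Om)\ge0$ such that $\pa_\nu|\na f|^2\le\kappa|\na f|^2$ on $\pa\Om$ whenever
$f\in C^2(\bom)$ and $\pa_\nu f=0$. This is seen by differentiating $\na f\cdot\nu=0$ in the tangential
direction $\na f$. Pick a nonnegative $d\in C^\infty(\bom)$ with $\pa_\nu d=1$ on $\pa\Om$, and let
$\rho:=\frac12e^{-\kappa d}$ and $\eta:=\min\rho$. For fixed $x\in\bom$ and $\varepsilon>0$ put
\[
  f(y,s):=\ln G(s+\varepsilon,x,y),\qquad H:=\rho|\na f|^2-f_s,\qquad
  \mathcal L:=\pa_s-\Delta-2\na f\cdot\na .
\]
Then $H$ is smooth on $\bom\times[0,\infty)$ and $\pa_\nu H\le0$. From $f_s=\Delta f+|\na f|^2$ we get
$\mathcal Lf_s=0$ and $\mathcal L|\na f|^2=-2|D^2f|^2$. Hence
\begin{align*}
  \mathcal LH&=-2\rho|D^2f|^2-4\na\rho\cdot(D^2f\,\na f)-(\Delta\rho+2\na\rho\cdot\na f)|\na f|^2\\
  &\le-\eta|D^2f|^2+c_1\big(|\na f|^2+|\na f|^3\big),
\end{align*}
where here and below the constants $c_i>0$ depend only on $\Om$. At points where $H\ge0$,
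\[
  n|D^2f|^2\ge(\Delta f)^2=\big(H+(1-\rho)|\na f|^2\big)^2\ge H^2+\tfrac14|\na f|^4,
\]
so that $\mathcal LH\le-c_2H^2+c_3$ there by Young's inequality. The function
$h(s):=\frac1{c_2s}+(\frac{c_3}{c_2})^{1/2}$ satisfies $h'>-c_2h^2+c_3$. Thus $\mathcal L(H-h)<0$ wherever
$H>h$, while $H<h$ for small $s$. The maximum principle and Hopf's lemma give $H\le h$. Letting
$\varepsilon\searrow0$ and multiplying by $G$, we obtain \eqref{LY} for $s\le1$.
\end{pf}

The remaining step includes a moment estimate in the manner of Nash \cite{Na}.

\begin{pf}[ of Lemma \ref{heat}]
By \eqref{LY}, $s^NG$ is nondecreasing in $s$. This is \eqref{H1} for any $K\ge N$.

By symmetry, \eqref{LY} also holds with $\na_x$ in place of $\na_y$. We integrate both versions in $y$ and use
$\io G\,dy=1$, $\io G_s\,dy=0$ and the Cauchy-Schwarz inequality. With $c_1:=(N/\eta)^{1/2}$ this gives
\[
  \io|\na_xG|\,dy\le c_1s^{-\frac12}\qquad\mbox{and}\qquad\io|\na_yG|\,dy\le c_1s^{-\frac12}.
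\]
The first bound shows that $\|\na e^{s\Delta}f\|_\infty\le c_1s^{-1/2}\|f\|_\infty$. This implies \eqref{H2},
because $[g]_\gamma\le(2\|g\|_\infty)^{1-\gamma}[g]_1^\gamma$ and $[g]_1\le C(\Om)\|\na g\|_\infty$ for
$g\in C^1(\bom)$.

By the second bound, $P(s):=\io G(s,x,y)|x-y|\,dy$ satisfies
\[
  P'(s)=-\io\na_yG\cdot\na_y|x-y|\,dy\le c_1s^{-\frac12}.
\]
Since $P(s)\to0$ as $s\searrow0$, it follows that $P(s)\le2c_1s^{1/2}$. Finally, \eqref{LY} gives
$|G_s|\le G_s+\frac{2N}sG$, and therefore
\[
  \io|G_s|\,dy\le\frac{2N}s\qquad\mbox{and}\qquad
  \io|G_s|\,|x-y|\,dy\le P'(s)+\frac{2N}sP(s)\le(1+4N)c_1s^{-\frac12}.
\]
H\"older's inequality interpolates these two estimates to \eqref{H3}.
\end{pf}

\end{document}
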